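\documentclass[pra,amsmath,amssymb,twocolumn,floatfix]{revtex4-1}
\usepackage{mathptmx}
\usepackage[hidelinks]{hyperref}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title{Collapse without a critical atom number in Bose-Einstein condensates with a linear interaction gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A guided condensate in a linear gradient of the scattering length has been seen to form sharp density peaks that subsequently decay. We prove that collapse is unavoidable in this geometry. In the lossless three-dimensional Gross-Pitaevskii equation, every wave packet of finite size and kinetic energy becomes singular in finite time. This holds for any atom number $N$ and any nonzero gradient $\partial_z a$, even if the packet starts on the repulsive side and moves away from the zero crossing. We give an explicit upper bound on the lifetime, exponential in $1/(N\partial_z a)$, and construct wave packets which show that this exponential law is optimal. Arbitrarily weak three-body loss removes the singularity for every initial state, but the gas never settles: peaks of unbounded strength occur at arbitrarily late times.
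\end{abstract}

\maketitle

The collapse of a Bose-Einstein condensate (BEC) is normally a threshold phenomenon. Attraction has to overcome quantum pressure, and it does so only if enough atoms are gathered in a small volume \cite{Tamura}. In a harmonic waveguide with oscillator length $a_r$ and a uniform scattering length $a<0$, bright solitons exist up to $N|a|/a_r\approx0.68$ \cite{Gammal}, and they are provably stable for small $N$ \cite{Bellazzini}. When $a$ changes sign along the guide, one might expect a similar threshold to separate the clouds that collapse from those that disperse.

In this Letter, we prove that a linear interaction gradient has no such threshold. Our starting point is the experiment of Di Carli \textit{et al.}\ \cite{DiCarli}, in which a weakly repulsive cesium BEC spread across the zero crossing of $a(z)$. It expanded asymmetrically, developed a soliton-like peak, lost that peak, and produced further ones. Those authors reproduced the sequence for their parameters by simulating the one-dimensional nonpolynomial Schr\"odinger equation (NPSE) \cite{Salasnich} with three-body loss. We work with the full three-dimensional Gross-Pitaevskii equation (GPE) and with arbitrary initial states. We show that every condensate collapses in the absence of loss, we determine how the longest lifetime scales with the gradient, and we show that loss arrests the collapse without ever ending the formation of peaks.

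Earlier analytical work on interaction gradients follows a single, pre-existing soliton by adiabatic perturbation theory \cite{Abdullaev,Theocharis,Middelkamp}, and repeated soliton emission from a trap was proposed in Ref.\,\cite{Rodas}. Rigorous collapse criteria rest on the virial argument \cite{Glassey}. They have been extended to partial confinement \cite{Ohta,Ardila}, to couplings that grow in space \cite{Dinh}, and recently to free clouds of infinite variance \cite{Yang}. All of these criteria require an initial state beyond a threshold. Blow-up of small solutions is known for nonlinearities that do not conserve the particle number \cite{Ikeda}. We are not aware of an earlier example of a conservative GPE in which every nonzero state collapses. Our proof combines the radial breathing identity of Pitaevskii and Rosch \cite{Pitaevskii} with the one-sided force that the gradient exerts on the cloud.

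We place the origin at the zero crossing, and we measure lengths, times and energies in units of $a_r=\sqrt{\hbar/m\omega_r}$, $1/\omega_r$ and $\hbar\omega_r$, where $\omega_r$ is the radial trap frequency. With $n=|\psi|^2$ and $\rho^2=x^2+y^2$, the GPE reads
\begin{equation}\label{eq:gpe}
\begin{split}
i\partial_t\psi&=\Big[H_0+g(z)\,n-\frac{i\gamma}{2}n^2\Big]\psi,\\
H_0&=-\tfrac12\nabla^2+\tfrac12\rho^2,\qquad g(z)=4\pi\epsilon z .
\end{split}
\end{equation}
Here $\epsilon=N\partial_z a>0$, and $\gamma=L_3N^2/(\omega_ra_r^6)\ge0$ contains the three-body loss coefficient $L_3$. The parameters of Ref.\,\cite{DiCarli}, $N\approx12{,}000$ and $\partial_za=0.21\,a_0/\mu$m, give $\epsilon\approx0.13$.

By a \textit{state} we mean any $\psi$ with $\int n=1$ for which $\mathbf r\psi$ and $\nabla\psi$ are square integrable. No symmetry is assumed. Each state generates a unique solution on a maximal time interval $[0,T)$. For $\gamma=0$, a finite lifetime $T$ implies that the kinetic energy is unbounded as $t\to T$. These facts and the balance laws used below are derived in the Supplemental Material. We write $\mathbf j=\Ima(\bar\psi\nabla\psi)$ for the current, $P=\int j_z$ for the axial momentum, $I=\int\rho^2n$ for the squared radius, and $\ell$ for the axial rms width. The energy is
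\begin{equation}
E=\langle H_0\rangle+U=K_z+K_\perp+\tfrac12I+U,
\end{equation}
with axial and radial kinetic energies $K_z$ and $K_\perp$, and $U=\frac12\int gn^2$. Let $E_0$ be an upper bound for the initial values of both $E$ and $\langle H_0\rangle$; necessarily $E_0>1$. It defines a velocity and an expansion time,
\begin{equation}
v=\sqrt{2E_0},\qquad t_0=1+\ell(0)/v .
\end{equation}
The argument has four parts. Parts I--III concern $\gamma=0$, for which $E$ and the norm are conserved, and Part IV includes loss.

{\bf Part I. Drift of the expanding cloud:}
The axial momentum obeys
\begin{equation}\label{eq:P}
\dot P=-2\pi\epsilon\int n^2-\gamma\int n^2j_z .
\end{equation}
Without loss, $P$ therefore decreases monotonically, wherever the atoms are. The force has a lower bound that does not depend on the shape of the cloud. Let $\bar z$ be the center of mass, and let $p$ be the positive part of $1-2\rho^2/(7I)-(z-\bar z)^2/(7\ell^2)$. Then $\int np\ge4/7$ and $\int p^2=16\sqrt7\pi I\ell/15$. The Cauchy-Schwarz inequality gives
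\begin{equation}\label{eq:force}
2\pi\int n^2\ge\frac{\kappa}{I\ell},\qquad \kappa=\frac{30}{7^{5/2}}\approx0.231 .
\end{equation}
In a ballistic expansion along the guide, $I$ would stay bounded and $\ell$ would grow linearly. The force would then decay no faster than $1/t$, and the total momentum transfer would diverge. The ballistic regime anticipated in Ref.\,\cite{DiCarli} for long expansion times can thus only be transient. Physically, the density falls as $1/t$, but the atoms reach couplings that grow as $t$.

{\bf Part II. Collapse of every wave packet:}
Energy conservation alone does not limit the drift, because $U$ is unbounded from below. The limit comes from the radial motion.

\textit{Theorem 1. Let $\gamma=0$ and $\epsilon>0$. Every state has a finite lifetime,}
\begin{equation}\label{eq:T}
T<4\,t_0\exp\big(17.3\,E_0^2/\epsilon\big).
\end{equation}
\textit{The kinetic energy and the peak density are unbounded as $t\to T$. The number of atoms per unit length, $n_\mathrm{1D}$, satisfies}
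\begin{equation}\label{eq:peak}
\limsup_{t\to T}\ \sup_{z<0}\,|a(z)|\,n_\mathrm{1D}(z,t)\ge\frac{N_T}{8\pi}\approx0.466,
\end{equation}
\textit{where $N_T\approx11.70$ is the norm of the Townes soliton.}

\textit{Proof.} Since $g$ does not depend on $x$ and $y$, the radial virial identity is $\ddot I=4K_\perp-2I+4U$, that is,
\begin{equation}\label{eq:breathing}
\ddot I+4I=4(E-K_z).
\end{equation}
Axial kinetic energy thus compresses the cloud radially. We use $I>0$ twice. We may assume $T>\pi/2$, and we consider times $0\le t<T-\pi/2$.

First, multiply Eq.\,(\ref{eq:breathing}) at time $t+t'$ by $\sin2t'$ and integrate by parts over $0\le t'\le\pi/2$. This gives
\begin{equation}\label{eq:quarter}
\int_0^{\pi/2}\!\!K_z(t+t')\sin2t'\,dt'=E-\frac{I(t)+I(t+\frac\pi2)}{2}<E .
\end{equation}
The weight $\sin 2t'$ has unit integral. If $P(t)<0$, monotonicity gives $K_z(t+t')\ge P(t+t')^2/2\ge P(t)^2/2$. Hence $E>0$ and
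\begin{equation}\label{eq:speed}
P(t)>-\sqrt{2E}\ge-v .
\end{equation}

Second, integrate Eq.\,(\ref{eq:breathing}) against the weight $k(t')$ that equals $1$ on $[0,t]$ and $\cos2(t'-t)$ on $[t,t+\pi/4]$. The result is
\begin{equation*}
\int_0^tI\,dt'+\int_0^{t+\pi/4}\!\!kK_z\,dt'+\frac{I(t+\frac\pi4)}{2}=E\Big(t+\frac12\Big)+\frac{\dot I(0)}4 .
\end{equation*}
We have $|\dot I|\le I+2K_\perp\le2\langle H_0\rangle$, and therefore
\begin{equation}\label{eq:budget}
\int_0^t(I+K_z)\,dt'\le E_0(t+1).
\end{equation}

Equation (\ref{eq:budget}) controls both sizes in Eq.\,(\ref{eq:force}). From $|\dot\ell|\le\sqrt{2K_z}$ and the Cauchy-Schwarz inequality,
\begin{equation*}
\ell(t)\le\ell(0)+\sqrt{2E_0t(t+1)}\le v(t+t_0).
\end{equation*}
Moreover, $\int_0^t(I-E_0)\,dt'\le E_0$ for all times considered, so an integration by parts gives
\begin{equation*}
\int_0^t\frac{I-E_0}{t'+t_0}\,dt'\le\frac{E_0}{t_0}\le E_0 .
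\end{equation*}
We insert these two bounds and the convexity inequality $1/I\ge1/E_0-(I-E_0)/E_0^2$ into Eqs.\,(\ref{eq:P}) and (\ref{eq:force}), and obtain
\begin{equation}\label{eq:log}
P(0)-P(t)\ge\frac{\kappa\epsilon}{vE_0}\Big[\ln\Big(1+\frac t{t_0}\Big)-1\Big].
\end{equation}
The left-hand side is smaller than $2v$, by Eq.\,(\ref{eq:speed}) and $|P(0)|\le v$. It follows that
\begin{equation*}
T\le\frac\pi2-t_0+t_0\exp\Big(1+\frac{4E_0^2}{\kappa\epsilon}\Big).
\end{equation*}
This implies Eq.\,(\ref{eq:T}), because $t_0\ge1$ and $4/\kappa<17.3$.

As $T$ is finite, the kinetic energy is unbounded, and so is $-U$. For a linear $g$, the axial virial identity is $d^2\langle z^2\rangle/dt^2=4K_z$. Adding Eq.\,(\ref{eq:breathing}) shows that the second derivative of $\langle z^2\rangle+I$ is at most $4E$, so $\langle z^2\rangle$ is bounded on $[0,T)$. Since $-U\le2\pi\epsilon\langle z^2\rangle^{1/2}\sup n$, the peak density is unbounded. Finally, we apply Weinstein's inequality $\int|\psi|^4\le(2/N_T)\int|\psi|^2\int|\nabla_\perp\psi|^2$ \cite{Weinstein} in each transverse plane. It gives
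\begin{equation*}
-U\le\frac{8\pi}{N_T}\,K_\perp\sup_{z<0}|a|\,n_\mathrm{1D}.
\end{equation*}
If Eq.\,(\ref{eq:peak}) failed, energy conservation would bound the kinetic energy near $T$. \hfill$\square$

A sharp peak on the attractive side, like the one in Phase II of Ref.\,\cite{DiCarli}, is therefore the fate of every lossless wave packet. In particular, there are no stationary states or breathers of finite size. Equation (\ref{eq:speed}) also provides a criterion in terms of measurable quantities. Once the center of mass moves towards negative $z$ with speed $\sqrt{2E}$, collapse follows within a quarter of a radial period, or $6.25\,$ms for $\omega_r=2\pi\times40\,$Hz. The proof of Eq.\,(\ref{eq:T}) does not need exact linearity. It applies to any continuously differentiable $g(z)$ with a bounded slope $\partial_zg\ge4\pi\epsilon$.

{\bf Part III. The longest lifetime:}
The exponential in Eq.\,(\ref{eq:T}) reflects the true dynamics of Eq.\,(\ref{eq:gpe}).

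\textit{Theorem 2. Let $\gamma=0$ and $E_0>1$. There is a constant $c=c(E_0)>0$ such that, for every sufficiently small $\epsilon$, some smooth state with $E\le E_0$ and $\langle H_0\rangle\le E_0$ has the lifetime $T\ge t_0\,e^{c/\epsilon}$.}

Together, the two theorems determine the longest lifetime at a given energy bound, up to the constant in the exponent:
\begin{equation}\label{eq:twosided}
\frac{c}{N\partial_za}\le\ \sup_{\text{states}}\ \ln\frac{T}{t_0}\le\frac{17.3\,E_0^2}{N\partial_za}+\ln4 .
\end{equation}
The long-lived states are very elongated clouds on the repulsive side, with a velocity proportional to the distance from the zero crossing. In the coordinates $z/t$ and $\ln t$, their expansion acts as a friction, and the profile deforms only when $\ln t$ has increased by an amount of order $1/\epsilon$. The difficulty is that a tiny fraction of atoms leaking to $z<0$ could collapse on its own. The proof in the Supplemental Material controls this leakage in the three-dimensional equation.

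{\bf Part IV. Three-body loss and late peaks:}
The simulations of Ref.\,\cite{DiCarli} needed three-body loss to continue past the first peak, and they then showed a cascade of further peaks. Both findings have a counterpart for arbitrary states. Let $\mathcal N(t)=\int n$ be the surviving fraction of atoms. We measure the strength of a peak by the depth $W$ of the attractive mean-field potential, and by the peak density per surviving atom, $n_*$:
\begin{equation}
W(t)=\sup_{\mathbf r}\,(-gn),\qquad n_*(t)=\sup_{\mathbf r}\,n/\mathcal N .
\end{equation}
For smooth, rapidly decaying states, both are bounded on every compact subinterval of $[0,T)$.

\textit{Theorem 3. Let $\gamma>0$ and $\epsilon>0$. Then $T=\infty$ for every state, and at least one of the following holds:}

\textit{(a) $\limsup_{t\to\infty}W(t)=\infty$;}

\textit{(b) $\mathcal N(t)\to0$ and $\limsup_{t\to\infty}n_*(t)=\infty$.}

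\textit{Proof.} We show $T=\infty$ and $\mathcal N(t)>0$ in the Supplemental Material, extending the method of Antonelli and Sparber \cite{Antonelli} to an unbounded coupling. The loss rates are $\dot{\mathcal N}=-\gamma\int n^3$ and
\begin{equation}\label{eq:Edot}
\begin{split}
\dot E&=-\gamma G-\gamma\int\big(\tfrac12\rho^2+gn\big)n^3,\\
G&=\tfrac12\int\big(n^2|\nabla\psi|^2+n|\nabla n|^2\big).
\end{split}
\end{equation}
Suppose that (a) fails, so that $W\le M$ for $t\ge t_1$, with some $M>0$. Then $E+M\mathcal N\ge\langle H_0\rangle$, and the derivative of $E+M\mathcal N$ is at most $-\gamma G$. Let $E_1$ be its value at $t_1$. For $t\ge t_1$ we have
\begin{equation*}
\langle H_0\rangle\le E_1,\quad\gamma\int_t^\infty G\,dt'\le E_1,\quad|P|\le\sqrt{2E_1\mathcal N}.
\end{equation*}
Since $n^2|j_z|\le n^{3/2}\cdot n|\nabla\psi|$, the Cauchy-Schwarz inequality gives $\gamma\int_t^\infty dt'\int n^2|j_z|\le\sqrt{2E_1\mathcal N(t)}$. Integrating Eq.\,(\ref{eq:P}) now yields
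\begin{equation}\label{eq:n2}
2\pi\epsilon\int_t^\infty dt'\int n^2\le3\sqrt{2E_1\mathcal N(t)} .
\end{equation}
On the other hand, $I\le2E_1$, and $\int z^2n$ grows at most quadratically in time. If $\mathcal N$ had a positive limit, Eq.\,(\ref{eq:force}) applied to $n/\mathcal N$ would make the left-hand side of Eq.\,(\ref{eq:n2}) infinite. Hence $\mathcal N\to0$.

Suppose in addition that $n_*\le M'$ at all late times. Then
\begin{equation*}
\mathcal N(t)=\gamma\int_t^\infty dt'\int n^3\le\frac{3\gamma M'\sqrt{2E_1}}{2\pi\epsilon}\,\mathcal N(t)^{3/2}.
\end{equation*}
This is impossible for a positive function that tends to zero, which proves (b). \hfill$\square$

In conclusion, a linear interaction gradient eliminates the critical atom number of a guided condensate. Without loss every state collapses, and the longest lifetime is exponential in $1/(N\partial_za)$. With loss no state becomes singular, but none stays free of strong peaks. These are mean-field results for an infinite harmonic guide with no axial potential, whereas a real gradient has a finite range. Equation (\ref{eq:T}) covers the slowest possible collapse, and it far exceeds the $200\,$ms observed in Ref.\,\cite{DiCarli} for a cloud prepared near the zero crossing. Theorem 3 does not count individual solitons or describe the ripples between them. Sharp collapse times for specific preparations remain open, as does the question of whether loss always removes all atoms.

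\onecolumngrid\newpage

\section*{Supplemental Material}

\section{Solutions of the Gross-Pitaevskii equation}

\subsection{Existence and continuation}\label{sec:exist}

The coupling $g(z)$ is unbounded, so the standard theory \cite{Cazenave} needs an adjustment. Let $D$ run over the operators $1,x,y,z,\partial_x,\partial_y,\partial_z$, and let $\Sigma$ be the space with norm $\sum_D\|D\psi\|_2$. On a time interval of length at most one, define
\begin{equation*}
\|\psi\|_Y=\sum_D\|D\psi\|_{L^2_tL^6},\qquad\|\psi\|_X=\|\psi\|_{L^\infty_t\Sigma}+\|\psi\|_Y .
\end{equation*}
A solution is a continuous curve in $\Sigma$ that has locally finite $X$ norm and satisfies Eq.\,(\ref{eq:gpe}). By Mehler's formula, the kernel of $e^{-itH_0}$ is bounded by $C|t|^{-3/2}$ for $|t|\le1$. The linear flow also maps the operators $D$ to linear combinations of themselves. The endpoint Strichartz theorem \cite{Keel} therefore gives, for $i\partial_t\psi=H_0\psi+F$ and any $t_1$ in the interval,
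\begin{equation}\label{eq:str}
\|\psi\|_X\le C\|\psi(t_1)\|_\Sigma+C\sum_D\|DF\|_{L^1_tL^2+L^2_tL^{6/5}} .
\end{equation}

For $F(\psi)=gn\psi-\frac{i\gamma}2n^2\psi$ we have $|DF|\le C[(1+|z|)|\psi|^2+\gamma|\psi|^4]\sum_{D'}|D'\psi|$. H\"older's inequality bounds the $L^1_tL^2$ norms of the two terms by multiples of
\begin{equation*}
\|(1+|z|)\psi\|_{L^2_tL^6}\|\psi\|_{L^\infty_tL^6}\|\psi\|_Y
\qquad\text{and}\qquad
\|\psi\|^4_{L^8_tL^{12}}\|\psi\|_Y .
\end{equation*}
By Sobolev's inequality, $\|\psi\|_6\le C\|\nabla\psi\|_2$ and $\|\psi\|_{12}\le C\|\nabla\psi\|_2^{3/4}\|\nabla\psi\|_6^{1/4}$. On the set $\|\psi\|_X\le R_X$, $\|\psi\|_Y\le R_Y$ we thus find
\begin{equation}\label{eq:lip}
\|F(\psi)\|_{L^1_t\Sigma}\le C(1+R_X^3)R_Y^2,\qquad
\|F(\psi)-F(\tilde\psi)\|_{L^1_t\Sigma}\le C(1+R_X^3)R_Y\|\psi-\tilde\psi\|_X .
\end{equation}
The $Y$ norm of the linear solution tends to zero with the length of the interval. Duhamel's formula is therefore a contraction on a short interval, which proves local existence and uniqueness. The argument works in both time directions, so a nonzero solution cannot vanish at a finite time. For products of several operators $D$, the same estimates are linear in the norm of highest order, with a small coefficient on short intervals. Schwartz initial data therefore remain Schwartz functions on $[0,T)$.

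\textit{Continuation criterion. If $T<\infty$, then $\sup_{t<T}\|\nabla\psi\|_2=\infty$ or $\gamma\int_0^Tdt\int n^5=\infty$.} For $\gamma=0$ only the first alternative is meant.

Suppose that both quantities are finite. For a Lipschitz weight $\zeta(\mathbf r)$, the continuity equation gives $\frac d{dt}\|\zeta\psi\|_2\le\|\nabla\zeta\|_\infty\|\nabla\psi\|_2$. Hence $\psi$ is bounded in $\Sigma$. Taking $\zeta_R=\max(|z|-R,0)$, we can make $\sup_{t_1\le t<T}\|\zeta_R\psi\|_2$ arbitrarily small by choosing first $t_1$ close to $T$ and then $R$ large. We use $|z|\le R+\zeta_R$ and H\"older's inequality on $[t_1,t]$ to obtain
\begin{equation*}
\|DF\|_{L^2_tL^{6/5}}\le C(1+R)\|\psi\|^3_{L^\infty_t\Sigma}
+C\|\zeta_R\psi\|_{L^\infty_tL^2}\|\psi\|_{L^\infty_tL^6}\|\psi\|_Y
+C\gamma\|\psi\|^4_{L^{10}_tL^{10}}\sum_{D'}\|D'\psi\|_{L^{10}_tL^{30/13}} .
\end{equation*}
The last sum is at most $C\|\psi\|_X$ by interpolation, and its coefficient is small for $t_1$ close to $T$. Equation (\ref{eq:str}) becomes $\|\psi\|_X\le C_R+\frac12\|\psi\|_X$, uniformly in $t<T$. By Eq.\,(\ref{eq:lip}), $F$ then lies in $L^1([t_1,T);\Sigma)$. Thus $\psi(t)$ has a limit in $\Sigma$ at $T$ and can be continued, which is a contradiction.

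\subsection{Balance laws}

Equation (\ref{eq:gpe}) implies
\begin{equation*}
\partial_tn+\nabla\cdot\mathbf j=-\gamma n^3,\qquad
\partial_tj_k+\sum_l\partial_l\Big[\Rea(\partial_k\bar\psi\,\partial_l\psi)-\tfrac14\partial_k\partial_ln\Big]
=-n\,\partial_k\big(\tfrac12\rho^2+gn\big)-\gamma n^2j_k .
\end{equation*}
Integrating the $z$ component, with $\int n\,\partial_z(gn)=\frac12\int n^2\partial_zg$, gives Eq.\,(\ref{eq:P}). For $\gamma=0$, we have $\dot I=2\int(xj_x+yj_y)$ and $\frac d{dt}\langle z^2\rangle=2\int zj_z$, together with
\begin{equation*}
\frac d{dt}\int(xj_x+yj_y)=2K_\perp-I+2U,\qquad
\frac d{dt}\int zj_z=2K_z+\frac12\int(g-z\partial_zg)n^2=2K_z .
\end{equation*}
These are the two virial identities of Part II. Likewise, $\ell\dot\ell=\int(z-\bar z)j_z$ gives $|\dot\ell|\le\sqrt{2K_z}$. Equation (\ref{eq:Edot}) follows from $\dot E=-\gamma\Rea\langle(H_0+gn)\psi,n^2\psi\rangle$ after an integration by parts.

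The integrated identities hold for all solutions in the sense of Sec.\,\ref{sec:exist}, as in Ref.\,\cite{Ozawa}. For the quadratic observables, this follows from Duhamel's formula, because $F\in L^1_t\Sigma$. For $U$ and $\int n^3$, we differentiate along $\psi_\lambda=e^{-\lambda(r^2-\nabla^2)}\psi$ and let $\lambda\to0$. Then $\psi_\lambda\to\psi$ in $X$, so $g|\psi_\lambda|^2\psi_\lambda$ and $|\psi_\lambda|^4\psi_\lambda$ converge in $L^1_t\Sigma$ by Eq.\,(\ref{eq:lip}). They are paired with $\partial_t\psi_\lambda$, which converges boundedly in the dual of $\Sigma$.

\subsection{Global existence with three-body loss}

Let $\gamma>0$. Following Ref.\,\cite{Antonelli}, we add a multiple of $\int n^3$ to the energy. The growth of $g$ requires one more term:
\begin{equation*}
\mathcal F=E+\frac\gamma6\int n^3+\frac1\gamma\int g^2n .
\end{equation*}
Since $\frac12|g|n^2\le\frac\gamma8n^3+\frac1{2\gamma}g^2n$, we have $\mathcal F\ge\langle H_0\rangle+\frac1{2\gamma}\int g^2n$. The continuity equation and $|\mathbf j|\le\sqrt n|\nabla\psi|$ give
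\begin{align*}
\frac d{dt}\int n^3&=6\int n\nabla n\cdot\mathbf j-3\gamma\int n^5\le6G-3\gamma\int n^5,\\
\frac1\gamma\frac d{dt}\int g^2n&=\frac{8\pi\epsilon}\gamma\int gj_z-\int g^2n^3\le\frac{8\pi\epsilon}{\sqrt\gamma}\mathcal F-\int g^2n^3 .
\end{align*}
We combine these with Eq.\,(\ref{eq:Edot}) and with $\gamma|g|n^4\le\frac{\gamma^2}4n^5+g^2n^3$. The result is
\begin{equation*}
\dot{\mathcal F}+\frac{\gamma^2}4\int n^5\le\frac{8\pi\epsilon}{\sqrt\gamma}\mathcal F .
\end{equation*}
By Gronwall's inequality, both quantities in the continuation criterion are finite on bounded time intervals. Hence $T=\infty$.

\subsection{The nonpolynomial Schr\"odinger equation}

The same mechanism operates in the lossless version of the model simulated in Ref.\,\cite{DiCarli}. Let $n_1(z,t)$ be the normalized axial density, and let $S=\sqrt{1+2\epsilon zn_1}$ be the squared radial width. A smooth, rapidly decaying NPSE solution with $S>0$ conserves $E=K_z+\int n_1S\,dz$ and obeys $\dot P=-\epsilon\int n_1^2/S\,dz$. Thus $K_z\le E$, so that $|P|\le\sqrt{2E}$ and $\ell\le\ell(0)+\sqrt{2E}\,t$. At least $3/4$ of the atoms lie in an interval of length $4\ell$. The Cauchy-Schwarz and H\"older inequalities then give
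\begin{equation*}
-\dot P\ge\frac\epsilon E\Big(\int n_1^{3/2}dz\Big)^2\ge\frac{27\,\epsilon}{256\,E\ell}.
\end{equation*}
The right-hand side is not integrable over $0\le t<\infty$, so no such solution exists for all times.

\section{Long-lived wave packets}

We prove Theorem 2 by comparing a solution of Eq.\,(\ref{eq:gpe}), for $\gamma=0$, with an expanding one-dimensional flow. The flow obeys the usual adiabatic equations of a guided condensate \cite{Leboeuf}. The comparison uses a modulated energy \cite{Brenier}, corrected by Kato's adiabatic generator \cite{Kato}.

\subsection{Radial ground state}

Let $H_\perp=-\frac12\nabla_\perp^2+\frac12\rho^2$. Its lowest eigenvalue, $1$, is simple, and the next one is $2$. Its domain embeds in $L^1\cap L^\infty(\mathbb R^2)$. For small $|s|$, the implicit function theorem provides a real normalized function $\varphi=\varphi_s$ in this domain and a number $\mu(s)$, both smooth in $s$, such that
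\begin{equation*}
L\varphi=0,\qquad L=H_\perp+s\varphi^2-\mu(s),\qquad\mu(0)=1,\quad\mu'(0)=\frac1{2\pi}.
\end{equation*}
Primes denote derivatives with respect to $s$. Iterating $\varphi=H_\perp^{-1}(\mu\varphi-s\varphi^3)$ shows that $\varphi$ is a smooth family of Schwartz functions. We restrict $s$ to a small closed interval on which $\mu'>0$ and $L\ge\frac12$ on the orthogonal complement of $\varphi$. The derivative $L'$ is multiplication by a bounded function, and
\begin{equation}\label{eq:Lprime}
L\varphi'=-L'\varphi,\qquad\langle\varphi,L'\varphi\rangle_\perp=0,\qquad\langle\varphi,\varphi'\rangle_\perp=0 .
\end{equation}
The subscript $\perp$ refers to integration over $x$ and $y$ at fixed $z$.

\subsection{Expanding flow}

Choose $V>0$ with $2V^2<E_0-1$, and a real smooth function $b$ with compact support in $(V,2V)$ and $\int b^2dz=1$. We solve
\begin{equation}\label{eq:euler}
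\partial_t\nu+\partial_z(\nu u)=0,\qquad\partial_tu+u\,\partial_zu+\partial_z\mu(s)=0,\qquad s=g\nu,
\end{equation}
with $\nu=b^2$ and $u=z$ at $t=0$. As in the theory of expanding gas clouds \cite{Makino}, we use a square-root variable and subtract the free flow. With
\begin{equation*}
\xi=\frac z{1+t},\qquad\tau=\ln(1+t),\qquad u=\xi+w,\qquad s=q^2,
\end{equation*}
Eq.\,(\ref{eq:euler}) follows from
\begin{equation}\label{eq:qw}
q_\tau+wq_\xi+\tfrac12q\,w_\xi=\frac{qw}{2\xi},\qquad
w_\tau+ww_\xi+2\mu'(q^2)\,q\,q_\xi=-w .
\end{equation}
Initially, $q=\sqrt{4\pi\epsilon\xi}\,b(\xi)$ and $w=0$. For $\xi<V$ we replace $1/\xi$ by a smooth extension that vanishes for $\xi\le0$. This has no effect. On a characteristic $d\xi/d\tau=w$ that starts outside $[V,2V]$, the first equation gives $q=0$, and the second then gives $w=0$. Smooth solutions therefore stay supported in $[V,2V]$.

The system (\ref{eq:qw}) is symmetric hyperbolic, with symmetrizer $\mathrm{diag}(4\mu',1)$. It has a smooth solution, which persists as long as $q$ stays small and the $C^1$ norm of $(q,w)$ stays bounded \cite{Majda}. Both conditions are controlled by
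\begin{equation*}
Z=\sum_{k=0}^2\int\big[4\mu'(q^2)(\partial_\xi^kq)^2+(\partial_\xi^kw)^2\big]d\xi .
\end{equation*}
In $dZ/d\tau$, the terms with third derivatives combine after an integration by parts into
\begin{equation*}
\int\big[4(\mu'w)_\xi\,q_{\xi\xi}^2+4(\mu'q)_\xi\,q_{\xi\xi}w_{\xi\xi}+w_\xi w_{\xi\xi}^2\big]d\xi .
\end{equation*}
Apart from the friction term $-2\|w\|_{H^2}^2$, every term is at least cubic, has at most two factors with second derivatives, and contains $w$ or one of its derivatives. For small $Z$ this gives
\begin{equation*}
\frac{dZ}{d\tau}\le-2\|w\|_{H^2}^2+C\|w\|_{H^2}Z\le CZ^2,\qquad Z(0)\le C\epsilon,
\end{equation*}
with constants that depend only on $V$ and $b$. Hence $Z\le2Z(0)$ on a $\tau$ interval whose length is proportional to $1/\epsilon$. For small $\epsilon$, the flow is thus smooth, with $s=O(\epsilon)$, up to the time
\begin{equation*}
t_*=e^{c/\epsilon},\qquad c=c(E_0)>0 .
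\end{equation*}

We now fix $\epsilon$. Because $g$ is linear, Eq.\,(\ref{eq:euler}) is invariant under $\nu\to h\nu(hz,ht)$, $u\to u(hz,ht)$, $s\to s(hz,ht)$. From here on, $\nu,u,s$ denote these rescaled fields on $0\le t\le t_*/h$, and $\xi=hz/(1+ht)$. Constants may now depend on $\epsilon$ but not on the small parameter $h$. A dot on a field denotes $\partial_t+u\partial_z$. Uniformly in $z$ and $t$,
\begin{equation}\label{eq:sizes}
u_z,\ u/z,\ s_z,\ \dot s=O(h),\qquad\partial_z\dot s,\ \ddot s=O(h^2),\qquad u_{zzz}=O(h^3).
\end{equation}
Outside $V\le\xi\le2V$ we have $\nu=s=0$ and $u=\xi$.

\subsection{Modulated energy}

By Eq.\,(\ref{eq:euler}), there is a phase $\theta(z,t)$ with $\theta_z=u$ and $\theta_t=-\frac12u^2-\mu(s)$. We write $\psi=e^{i\theta}f$ and choose the initial state
\begin{equation*}
f(\mathbf r,0)=\sqrt h\,b(hz)\,\varphi_{s(z,0)}(x,y).
\end{equation*}
It satisfies $\langle H_0\rangle\le E\le2V^2+\sup_z\mu(s)+O(h^2)$, which is below $E_0$ if first $\epsilon$ and then $h$ are small. Its width is $\ell(0)\le V/(2h)$, and $v>2V$, so that $t_0\le1/h$ for small $h$. It therefore suffices to prove $T\ge t_*/h$.

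With $\delta=n-\nu\varphi^2$ and $A=-\frac12\partial_z^2+L$, the GPE is exactly
\begin{equation}\label{eq:f}
i\mathcal Df=(A+g\delta)f,\qquad\mathcal D=\partial_t+u\partial_z+\tfrac12u_z .
\end{equation}
Since $\mathcal D-\partial_t$ is antisymmetric, expectation values in the state $f$ obey
\begin{equation}\label{eq:heis}
\frac d{dt}\langle\mathcal O\rangle=\langle[\mathcal D,\mathcal O]\rangle+\langle i[A+g\delta,\mathcal O]\rangle .
\end{equation}
We define a signed and a nonnegative modulated energy,
\begin{equation*}
Q_0=\langle A\rangle+\frac12\int g\delta^2,\qquad
Q=\langle A\rangle+\frac12\int|g|\delta^2=Q_0+\int_{z<0}|g|n^2 .
\end{equation*}
Initially $\delta=0$ and $Lf=0$, so both are $O(h^2)$. A direct calculation gives
\begin{equation*}
[\mathcal D,A]=\partial_zu_z\partial_z+\tfrac14u_{zzz}+\dot sL',\qquad
\partial_t\delta+\partial_z(u\delta)=2\Ima(\bar fAf)-2\nu\dot s\,\varphi\varphi' .
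\end{equation*}
In $dQ_0/dt$, the term $2\int g\delta\Ima(\bar fAf)$ cancels $\langle i[g\delta,A]\rangle$. What remains is
\begin{equation}\label{eq:Q0}
\frac{dQ_0}{dt}=\int\Big[-u_z|f_z|^2+\tfrac14u_{zzz}n+\tfrac12\Big(\frac uz-u_z\Big)g\delta^2\Big]+\int\dot s\,\Lambda\,dz,
\qquad
\Lambda=\int_\perp\big(L'n-2s\,\varphi\varphi'\delta\big).
\end{equation}
By Eq.\,(\ref{eq:sizes}), the first integral is $O(hQ+h^3)$. The term $\Lambda$ is linear in the radial excitation and has to be removed.

\subsection{Adiabatic correction}

At fixed $z$, write $f=\alpha\varphi+\eta$ with $\alpha=\langle\varphi,f\rangle_\perp$. Then $\|\eta\|_\perp^2\le2\langle f,Lf\rangle_\perp$, and hence $\|\eta\|_2^2\le2Q$. We introduce
\begin{equation*}
B=i\big(|\varphi'\rangle\langle\varphi|-|\varphi\rangle\langle\varphi'|\big),\qquad\mathcal C=\langle\dot sB\rangle .
\end{equation*}
A self-adjoint operator with a purely imaginary kernel has zero expectation value in the real function $\varphi$. This applies to $\dot sB$ and to $[\mathcal D,\dot sB]=\ddot sB+\dot s^2B'$, whose norms are $O(h)$ and $O(h^2)$. In addition, $\partial_z(\dot sB)$ has norm $O(h^2)$, and $\|f_z\|_2^2\le2Q$. Therefore
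\begin{equation}\label{eq:C}
|\mathcal C|\le Ch\sqrt Q,\qquad
|\langle[\mathcal D,\dot sB]\rangle|+|\langle[\partial_z^2,\dot sB]\rangle|\le Ch^2\sqrt Q\le C(hQ+h^3).
\end{equation}

Let $\Pi=|\varphi\rangle\langle\varphi|$. Equation (\ref{eq:Lprime}) gives $i[L,B]=L'\Pi+\Pi L'$ and $\Pi L'\Pi=0$, so that $L'-i[L,B]=(1-\Pi)L'(1-\Pi)$. We also have $\langle f,i[g\delta,B]f\rangle_\perp=2g\int_\perp\delta\Rea(\bar f\,iBf)$, with $iBf=-\alpha\varphi'+\langle\varphi',\eta\rangle_\perp\varphi$. It follows that
\begin{equation}\label{eq:cancel}
\Lambda-\langle f,i[L+g\delta,B]f\rangle_\perp=\int_\perp\big(L'|\eta|^2-2g\delta\,\Theta\big),
\end{equation}
where
\begin{equation}\label{eq:Theta}
\Theta=\Rea(\bar f\,iBf)+\nu\varphi\varphi'
=(\nu-|\alpha|^2)\varphi\varphi'-\Rea(\alpha\bar\eta)\,\varphi'+\Rea\big(\langle\varphi',\eta\rangle_\perp\bar f\big)\varphi .
\end{equation}
We claim that
\begin{equation}\label{eq:Thetabound}
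\|\Theta\|_\perp\le C\big(\|\delta\|_\perp+\sqrt\nu\,\|\eta\|_\perp\big).
\end{equation}
Let $\|\cdot\|_4$ denote the transverse $L^4$ norm, and note that $\|f\|_4^2=\|n\|_\perp\le\|\delta\|_\perp+C\nu$. There are two cases.
\begin{itemize}
\item If $\|\delta\|_\perp\ge\nu$, the first form in Eq.\,(\ref{eq:Theta}) and $\|Bf\|_4\le C\|f\|_4$ give $\|\Theta\|_\perp\le C\|\delta\|_\perp$.
\item If $\|\delta\|_\perp<\nu$, then $\|f\|_4$, $|\alpha|$ and $\|\eta\|_4$ are at most $C\sqrt\nu$. The last two terms in Eq.\,(\ref{eq:Theta}) then have norm at most $C\sqrt\nu\|\eta\|_\perp$. For the remaining term, we integrate the identity $(|\alpha|^2-\nu)\varphi^2=\delta-2\Rea(\bar\alpha\eta)\varphi-|\eta|^2$ against $\varphi^2$ and use $\int_\perp\varphi^2|\eta|^2\le C\|\eta\|_\perp\|\eta\|_4$. This bounds $\big||\alpha|^2-\nu\big|$ by the right-hand side of Eq.\,(\ref{eq:Thetabound}).
\end{itemize}
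This proves the claim. Since $|g|\nu=s$ is bounded, the right-hand side of Eq.\,(\ref{eq:cancel}) is at most $C(\|\eta\|_\perp^2+|g|\,\|\delta\|_\perp^2)$ in modulus. Its integral over $z$ is at most $CQ$. Combining Eqs.\,(\ref{eq:heis})--(\ref{eq:cancel}), we obtain
\begin{equation}\label{eq:gron}
\Big|\frac d{dt}(Q_0-\mathcal C)\Big|\le C(hQ+h^3).
\end{equation}

\subsection{Leakage to the attractive side}

It remains to control $Q-Q_0$. Consider an interval $[0,t]$, with $t<\min(T,t_*/h)$, on which $Q\le h^{3/2}$. Let $\zeta$ be a Lipschitz function of $\xi$ that vanishes for $\xi\ge V$. Then $\dot\zeta=0$ and $|\zeta_z|\le Ch$, and $\zeta f=0$ initially. Equation (\ref{eq:f}) gives $\frac d{dt}\|\zeta f\|_2\le Ch\|f_z\|_2$, and hence $\|\zeta f\|_2\le Ch^{3/4}$.

We use this bound for two weights. The choice $\zeta=\max(-\xi,0)$ gives $\|zf\|_{L^2(z<0)}\le Ch^{-1/4}$. The second choice is a smooth cutoff $\chi$ that equals one for $\xi\le0$. On its support $L=H_\perp-1$, so that
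\begin{equation*}
\|\nabla(\chi f)\|_2^2\le C\big(Q+h^2+\|\chi f\|_2^2\big)\le Ch^{3/2}.
\end{equation*}
The H\"older and Sobolev inequalities now yield
\begin{equation}\label{eq:leak}
Q-Q_0=\int_{z<0}|g|n^2\le4\pi\epsilon\,\|zf\|_{L^2(z<0)}\|\chi f\|_6^3\le Ch^{-1/4}h^{9/4}=Ch^2 .
\end{equation}
Integrating Eq.\,(\ref{eq:gron}) and using Eqs.\,(\ref{eq:C}) and (\ref{eq:leak}), we find
\begin{equation*}
Q(t)\le Ch^2+Ch\sqrt{Q(t)}+Ch\int_0^tQ\,dt' .
\end{equation*}
We absorb the square root by Young's inequality. Since $ht\le t_*$, Gronwall's inequality then gives $Q\le Ch^2$. For small $h$, this is strictly better than the assumption $Q\le h^{3/2}$. By continuity, Eq.\,(\ref{eq:leak}) therefore holds for all $t<\min(T,t_*/h)$.

On this interval, energy conservation gives $\langle H_0\rangle\le E+Ch^2$. The continuation criterion of Sec.\,\ref{sec:exist} excludes $T\le t_*/h$. Thus $T>t_*/h\ge t_0\,e^{c/\epsilon}$, which proves Theorem 2. \hfill$\square$

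\end{document}
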